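# The index of the Fitting subgroup is at most the cube of the largest character degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $|G:F(G)|\le b(G)^3$ for every finite group $G$, where $b(G)$ is the largest irreducible character degree. This answers a question of Cossey, Halasi, Maróti and Nguyen, and is the sharp analogue of Gluck's conjecture for arbitrary groups. We also find the best exponent in the Guralnick–Robinson bound for the commuting probability, and prove $k(HV)\le |V||H|^{1/3}$ for every faithful completely reducible $H$-module $V$.

## 1. Introduction

All groups and modules are finite. Write $k(G)$ for the number of conjugacy classes and $\mathrm{cp}(G)=k(G)/|G|$.

**Previous results.** Gluck [Gl] conjectured that $|G:F(G)|\le b(G)^2$ for solvable $G$. Zhang [Z] recently proved this. The inequality fails for nonsolvable groups, and the best known general bound is $|G:F(G)|\le b(G)^4$. Cossey, Halasi, Maróti and Nguyen [CHMN] deduced it from the bound $\mathrm{cp}(G)\le |G:F(G)|^{-1/2}$ of Guralnick and Robinson [GR1]. They asked whether the exponent 3 always suffices [CHMN, Question 5]. They proved this under a $\pi$-solvability hypothesis, and also when $G/F(G)$ has no abelian composition factor.

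**New results.**

**Theorem A.** *Every finite group $G$ satisfies $|G:F(G)|\le b(G)^3$.*

For $G=\mathrm{SL}_2(2^f)$ we have $|G|/b(G)^3\to1$, so neither the exponent nor the constant can be improved. The main ingredient is an orbit theorem with no solvability or coprimality hypothesis.

**Theorem B.** *Let $V\neq0$ be a faithful completely reducible $H$-module, possibly of mixed characteristic. Then:*

1. $\frac1{|V|}\sum_{v\in V}|H_v|\,k(H_v)\le |H|^{4/3}$;
2. $k(H)\le 0.53\,|V||H|^{1/3}$;
3. $k(G)\le |V||H|^{1/3}$ *for every extension $G$ of the module $V$ by $H$.*

Part 3 concerns the non-coprime $k(GV)$ problem (see [GM]). The general bound given by [GR1] has $|H|^{1/2}$ in place of $|H|^{1/3}$.

**Theorem C.** *Let $\eta=\log7/\log120=0.4064\ldots$. Every finite group $G$ satisfies*
$$\mathrm{cp}(G)\le |G:F(G)|^{-(1-\eta)},$$
*with equality for $S_5$. If $G$ is solvable, then $\mathrm{cp}(G)\le|G:F(G)|^{-2/3}$.*

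**Method.** We follow the strategy that Keller and Yang [KY] used for abelian quotients. Cut $G$ at the centralizer $C$ of the layer $E(G)$, and control $C$ by its action on $F(G)$. Then let the simple factors of $E(G)$ pay for the outer automorphisms and permutations in $G/C$. They pay with abelian subgroups, and we pay with characters. In place of $|G:G'|$ we use the number of commuting pairs, which is also submultiplicative. The coordinate chains and colourings below are standard devices, used also in [Z].

We use the classification of finite simple groups. We do not use Zhang's theorem or the coprime $k(GV)$ theorem.

## 2. Counting commuting pairs

Let $c(G)=|G|k(G)$ be the number of commuting pairs in $G$. It cannot increase on passing to a subgroup. Put
$$\delta(G)=c(G)/|G|^{4/3}=k(G)/|G|^{1/3}\le k(G)^{2/3}.$$
For a $G$-set $\Omega$, put
$$T(G,\Omega)=\frac1{|\Omega|}\sum_{\omega\in\Omega}c(G_\omega)=\sum_{xy=yx}\mathrm{fpr}(x,y),$$
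where $\mathrm{fpr}$ is the proportion of points fixed. Theorem B(1) says that $T(H,V)\le|H|^{4/3}$.

Liebeck and Pyber [LP] proved that $k(P)\le2^{n-1}$ for $P\le S_n$. Hence
$$\delta(P)\le4^{(n-1)/3}.\tag{1}$$

**Lemma 1** (cf. [Ga], [FG, §2]). *Let $N\trianglelefteq G$, and let $k_x(N)$ be the number of $x$-invariant classes of $N$.*

(a) *The number of commuting pairs in $xN\times yN$ is at most $\sum_{x'\in xN}|C_N(x')|=|N|k_x(N)\le c(N)$.*

(b) *$c(G)\le c(N)c(G/N)$, and likewise for $k$, $\delta$ and $\mathrm{cp}$.*

(c) *If $|G:N|=h$ and $k_x(N)\le m$ for all $x\notin N$, then $k(G)\le(k(N)+(h^2-1)m)/h$.*

*Proof.* An element $x'$ commutes with either $0$ or $|C_N(x')|$ elements of $yN$. An element $n\in N$ commutes with $|C_N(n)|$ elements of $xN$ if its class is $x$-invariant, and with none otherwise. This proves (a). Summing over pairs of cosets gives (b) and (c). ∎

**Lemma 2.** *Let $N\trianglelefteq G$, $Q=G/N$ and $\psi\in\mathrm{Irr}(N)$. Then*
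$$b(G)^2\ge\frac{\psi(1)^2|Q|^2}{c(Q_\psi)},\qquad k(G)\le \frac{k(N)\,T(Q,\mathrm{Irr}(N))}{|Q|}.$$

*Proof.* By [Ga], the inertia group has at most $k(Q_\psi)$ irreducible characters over $\psi$. Their squared degrees sum to $|Q_\psi|\psi(1)^2$. Inducing the largest gives the first inequality. Summing $k(Q_\psi)$ over orbit representatives gives the second. ∎

In particular, Theorem B(3) follows from B(1) for the dual module $\mathrm{Irr}(V)$.

**Coordinate chains.** Suppose $K$ acts on $\Omega_1,\dots,\Omega_n$, faithfully on their disjoint union. Let $K_i$ be the kernel on the first $i$ sets. The *coordinate factor* $L_i=K_{i-1}/K_i$ is a normal subgroup of the group induced by $K$ on $\Omega_i$. By Lemma 1,
$$|K|=\prod|L_i|,\qquad c(K_{(\omega_1,\dots,\omega_n)})\le\prod c((L_i)_{\omega_i}).\tag{2}$$

## 3. Simple groups

For a nonabelian simple group $S$, let $m(S)=\max\{k(U):U\le \mathrm{Out}(S)\}$.

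**Lemma 3.** *Suppose $S$ is not isomorphic to any $L_2(q)$.*

(a) $k(S)^3m(S)^2\le3|S|$.

(b) *Some $\alpha\in\mathrm{Irr}(S)$ satisfies $\alpha(1)^3\ge2|S|k(U)$ for all $U\le\mathrm{Out}(S)_\alpha$.*

*Proof.* The following data, from [At] and [Ma], settle the groups listed.

| $S$ | order | $k(S)$ | $m(S)$ | $\alpha(1)$ |
|---|---|---|---|---|
| $A_7$ | 2520 | 9 | 2 | 35 |
| $A_8$ | 20160 | 14 | 2 | 70 |
| $A_9$ | 181440 | 18 | 2 | 216 |
| $M_{11}$ | 7920 | 10 | 1 | 55 |
| $L_3(3)$ | 5616 | 12 | 2 | 39 |
| $L_3(4)$ | 20160 | 10 | 6 | 64 |
| $L_3(8)$ | 16482816 | 72 | 6 | 657 |
| $U_3(3)$ | 6048 | 14 | 2 | 32 |
| $U_3(4)$ | 62400 | 22 | 4 | 75 |
| $U_3(8)$ | 5515776 | 28 | 9 | 512 |
| $U_4(2)$ | 25920 | 20 | 2 | 64 |
| $U_4(3)$ | 3265920 | 20 | 5 | 729 |
| $U_4(4)$ | 1018368000 | 94 | 4 | 4096 |
| $\Omega_8^+(2)$ | 174182400 | 53 | 3 | 4096 |

For $U_3(4)$ we also use that $\mathrm{Out}(S)$ permutes the four characters of degree 75 regularly. Now assume $S$ is not in the table.

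Suppose $S$ is alternating, sporadic or the Tits group. Then $m(S)\le2$ and $16k(S)^3\le|S|$. For $A_n$ with $n\ge10$, this follows from $k(A_n)\le p(n)$ [FG, §2], together with $p(10)=42$ and $p(n+1)\le2p(n)$ for the partition function. For the other groups see [At]. So (a) holds, and $b(S)^3\ge(|S|/k(S))^{3/2}\ge4|S|$ gives (b).

Next let $S$ be of Lie type over $\mathbb F_q$, $q=p^f$, but not a Suzuki or Ree group. Let the ambient algebraic group have rank $r$ and $N$ positive roots. Write $|\mathrm{Out}(S)|=dfg$, where $d$ counts the diagonal outer automorphisms. Then $g\le2$, except that $g=3$ for ${}^3D_4$ and $g=6$ for $D_4$. For $B_r$ and $C_r$ with $r\ge3$ we have $g=1$. The order formulas give
$$q^{2N+r}/(2d)\le|S|\le q^{2N+r}/d.$$
The Steinberg character has degree $q^N$, so it satisfies (b) if $q^{N-r}\ge2fg$. This holds outside the table.

By [FG, Corollary 1.2, Propositions 3.6 and 3.10], $k(S)\le \lambda q^r$, where $\lambda=2.5$ for linear groups, $8.26$ for unitary groups, and $15.2$ in general. So (a) holds if
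$$2\lambda^3d^3f^2g^2\le3q^{2(N-r)}.$$
Here $2(N-r)$ equals $r(r-1)$ in type $A$, $2r(r-1)$ in types $B$ and $C$, and $2r(r-2)$ in type $D$. It is at least 40 in types $E$ and $F$. The inequality holds outside the table whenever $r\ge3$.

In the remaining families, (a) follows by substituting these bounds from the known class numbers (see [Ma] and [FG, §§3–4]):

- For $L_3(q)$ and $U_3(q)$: $k(S)\le(q^2+q+12)/d$ and $m(S)\le2df$.
- For $\mathrm{PSp}_4(q)$, $G_2(q)$ and ${}^2F_4(q)$: $k(S)\le q^2+5q+10$ and $m(S)\le2f$.
- For ${}^2B_2(q)$ and ${}^2G_2(q)$: $k(S)\le q+8$ and $m(S)=f$.

For Suzuki and Ree groups, $q=p^f$ with $f$ odd. Their Steinberg degree satisfies $|S|_p^3\ge q|S|\ge2f|S|$, which gives (b). ∎

**Lemma 4.** *If $Y$ is almost simple, then $k(Y)^3\le3|Y|$.*

*Proof.* By Lemmas 1(b) and 3(a), we may assume the socle is $L_2(q)$ with $q\ge5$. Put $d=(2,q-1)$, $Y_0=Y\cap \mathrm{PGL}_2(q)$ and $h=|Y:Y_0|$. The pair $(|Y_0|,k(Y_0))$ is $(q^3-q,\,q+d)$ or $((q^3-q)/2,\,(q+5)/2)$. This settles $h=1$.

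Let $h\ge2$, and let $q_0$ be the order of the largest proper subfield of $\mathbb F_q$. The invariant $\mathrm{tr}^2/\det$ maps the classes of $Y_0$ to $\mathbb F_q$, and any $j$ values have at most $j+d$ preimages. An element $x\notin Y_0$ acts on these values as a nontrivial field automorphism, so $k_x(Y_0)\le q_0+d$.

Apply Lemma 1(c). If $q\ge25$, then $(h+1)(q_0+d)\le q+d$, so $k(Y)\le q+d$. This suffices because $|Y|\ge q^3-q$. For $q=8$ and $16$ we get $k(Y)\le11$ and $23$. For $q=9$ we get $k(Y)\le11$ or $13$, according as $|Y|=720$ or $1440$. ∎

Suppose $F(Y)=1$ and the socle of $Y$ has $t\ge1$ simple factors. Let $B$ be the subgroup normalizing each of them. Its coordinate factors are almost simple, so Lemma 4 and (1) give
$$\delta(B)\delta(Y/B)\le y_t:=(3\cdot12^{t-1})^{1/3},\qquad \delta(Y/B)|B|^{-4/3}<0.005.\tag{3}$$
We set $y_0=1$.

For $U\le\mathrm{Out}(S)$ and $\gamma\in\mathrm{Irr}(S)$, put
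$$g_U(\gamma)=\frac{\gamma(1)^2|U|^{4/3}}{|S|^{2/3}c(U_\gamma)}\ \ge\ \frac{\gamma(1)^2}{(|S||U_\gamma|)^{2/3}}.$$

**Lemma 5.** *The simple group $S=L_2(q)$ has irreducible characters $\alpha,\beta$ of different degrees with $g_U(\alpha)+g_U(\beta)\ge2$ for all $U\le\mathrm{Out}(S)$.*

*Proof.* Let $q=p^f\notin\{4,5,9\}$ and $d=(2,q-1)$. Take characters of degrees $q\pm1$ attached to faithful characters of the cyclic tori of orders $(q\mp1)/d$. Diagonal automorphisms fix both. If the field automorphism $x\mapsto x^{p^j}$ fixed one of them, with $j$ a proper divisor of $f$, then $p^j\equiv\pm1$ modulo the torus order. This is impossible, since that order exceeds $\sqrt q+1$. So both stabilizers have order $d$, and
$$g_U(\alpha)+g_U(\beta)\ge2(q^2+1)/(q^3-q)^{2/3}>2.$$

For $A_5$ take degrees 5 and 3. The latter character has trivial stabilizer, and the sum is at least $34/60^{2/3}>2$. For $A_6$ take degrees 10 and 8. The latter has stabilizer of order 2, and the sum is at least $164/720^{2/3}>2$. ∎

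## 4. Permutation groups

Sections 4–6 prove Theorem B by induction on the order of the module. Let $P\le \mathrm{Sym}(\Omega)$ with $|\Omega|=n$. For the action on subsets,
$$T(P,2^\Omega)=\sum_{\pi\pi'=\pi'\pi}\ \prod_O2^{1-|O|},\tag{4}$$
where $O$ runs over the orbits of $\langle\pi,\pi'\rangle$ on $\Omega$.

**Proposition 6.** *Assume Theorem B for modules of order at most $2^n$. Then $T(P,2^\Omega)\le|P|^{4/3}$.*

*Proof.* Induct on $n$. The intransitive case follows from (2).

Suppose $P$ has a nontrivial block system $\{\Delta_i\}_{i\in I}$ with kernel $K$ and coordinate factors $L_i$. Put $T_i=T(L_i,2^{\Delta_i})$, and let $T_i(j)$ be the contribution to it from subsets of size $j$. At most half of the subsets fixed by a given pair have size $j$, because adding or deleting one chosen orbit changes the size. Hence $T_i(j)\le T_i/2$.

The stabilizer of $A\subseteq\Omega$ preserves the function $i\mapsto|A\cap\Delta_i|$. Summing over commuting pairs in $P/K$, Lemma 1 and (2) give
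$$T(P,2^\Omega)\le\sum_{(\pi,\pi')}\prod_O\sum_j\prod_{i\in O}T_i(j)\le T(P/K,2^I)\prod_iT_i.$$
Induction now applies.

Let $P$ be primitive. If $O_2(P)=1$, then $P$ is faithful on the direct sum $V$ of the composition factors of $\mathbb F_2^\Omega$. Every subgroup fixes at least as many vectors in $V$ as in $\mathbb F_2^\Omega$. So $T(P,2^\Omega)\le T(P,V)\le|P|^{4/3}$.

Otherwise $P$ is affine and $n$ is a power of 2. Each nonidentity element fixes at most $n/2$ points, so it has at most $3n/4$ cycles. Therefore
$$T(P,2^\Omega)/|P|^{4/3}\le|P|^{-4/3}+2^{-n/4}\delta(P).$$
For $n\ge16$, use $\delta(P)\le n^{2/3}$, which follows from Theorem B(3). For $n=8$ the groups have orders $56,168,1344$ and class numbers $8,8,11$, so $\delta(P)<2.1$. For $n=4$ they are $A_4$ and $S_4$, and $\delta(P)<1.75$. In each case the right side is less than 1. For $n=2$ we have $T=5/2<2^{4/3}$. ∎

## 5. Primitive linear groups

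For $L\le\mathrm{GL}(W)$ and $w=|W|$, split $T(L,W)/|L|^{4/3}$ into the two parts
$$a(L)=\frac{\delta(L)}w,\qquad u(L)=\frac1{w|L|^{4/3}}\sum_{v\ne0}c(L_v).$$

**Proposition 7.** *Let $X\le\mathrm{GL}(W)$ be irreducible and primitive over $\mathbb F_p$, and let $1\ne L\trianglelefteq M\trianglelefteq X$. Assume Theorem B for modules of order less than $w$.*

- *If $w>5$, then $a(L)\le1/2$ and $u(L)\le1/2$.*
- *If $w\le5$, then $a(L)\le0.53$ and $u(L)\le1/3$.*

*Proof.* If $w\le5$, then $L$ is $\mathrm{GL}_2(2)$, or is cyclic and semiregular on nonzero vectors. The bounds follow directly. Assume $w>5$.

### Step 1. Structure

Every normal subgroup of $X$ is homogeneous on $W$. Let $Z$ be maximal among the abelian subgroups of $M$ that are normal in $X$. It is cyclic and generates a field $\mathbb F_q$, $q=p^f$. Put
$$M_0=C_M(Z),\qquad F=F(M_0),\qquad C=C_{M_0}(F),\qquad A=F/Z.$$

We recall the standard structure (cf. [MW, §1]). The group $M/M_0$ embeds in $\mathrm{Aut}(\mathbb F_q)$. Every characteristic abelian subgroup of $F$ lies in $Z$, so by P. Hall's theorem $F$ is a central product of $Z$ and extraspecial groups. Commutation is a nondegenerate alternating form on $A$. We have $|A|=e^2$, every prime divisor of $e$ divides $q-1$, and $w\ge q^e>e^2$.

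By maximality of $Z$, no nonzero $X$-submodule of $A$ is totally isotropic. Hence every submodule is nondegenerate, and $A$ is completely reducible. Automorphisms of $F$ trivial on both $Z$ and $A$ are inner, so $C_{M_0}(A)=FC$. Finally $F(C/Z)=1$, and the components of $M$ map onto the simple factors of the socle of $C/Z$.

Now put $L_0=L\cap M_0$, $F_1=L\cap F$, $Z_1=L\cap Z$, and
$$h=|L:L_0|,\quad D=L_0/(L\cap FC),\quad Y=(L\cap FC)/F_1,\quad \sigma=|F_1:Z_1|,\quad z=|Z_1|.$$
Thus $|L|=h|D||Y|\sigma z$. The group $Y$ embeds as a normal subgroup of $C/Z$. Let $t\ge0$ be the number of simple factors of its socle.

The group $D$ is completely reducible on $A$, so $A=[A,D]\perp C_A(D)$. It acts faithfully and symplectically on $[A,D]$, which lies in $A_1:=F_1Z/Z$. Thus $D=1$ if $\sigma\le3$, and Theorem B(2) gives
$$\delta(D)\le0.53\,\sigma\qquad(\sigma>1).\tag{5}$$
The subgroups of $\mathrm{Sp}_2(2)$, $\mathrm{Sp}_2(3)$ and $\mathrm{Sp}_4(2)\cong S_6$ give the sharper bounds
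$$\delta(D)\le2.09\ \ (\sigma=4,8),\qquad \delta(D)\le3.31\ \ (\sigma=9),\qquad \delta(D)\le4.95\ \ (\sigma=16).\tag{6}$$
The last uses that subgroups of $S_6$ have at most 11 classes.

Taking commutators with a generator of $Z$ injects $L/L_0$ into $Z_1$, so $h\le z$. Since $F_1\trianglelefteq F$, every prime dividing $\sigma$ divides $z$. Put $\zeta=(h/z^2)^{2/3}$. For $z\ge2$ we obtain
$$\zeta\le2^{-2/3}<0.63,\qquad \zeta<0.481\ \text{ if } z\ge3,\qquad \zeta<0.397\ \text{ if }q\le8.\tag{7}$$

### Step 2. Fixed spaces when $t\ge1$

Let $E_1,\dots,E_n$ be the components of $M$, so $n\ge t$. The group $FE_1\cdots E_n$ generates a simple algebra with centre $\mathbb F_\kappa\supseteq\mathbb F_q$. Over this field,
$$W=U_0\otimes U_1\otimes\dots\otimes U_n\otimes U'.$$
Here $F$ is absolutely irreducible on $U_0$, of dimension $e$, and $E_i$ is absolutely irreducible on $U_i$, of dimension $d_i\ge2$. As $E_i$ is nonsolvable, $\kappa^{d_i}\ge8$. Moreover $\kappa^{d_i}\ge16$ if $q\ge3$, and $\kappa^{d_i}\ge25$ if $q$ is odd. Also
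$$w\ge(\kappa^{d_1})^{e2^{t-1}}.\tag{8}$$

Suppose $x\in M$ normalizes every $E_i$ and fails to centralize one of them, say $E_1$. If $x$ is not $\mathbb F_\kappa$-linear, it fixes at most $\sqrt w$ vectors. Otherwise $x=x_1\otimes x'$ with $x_1$ nonscalar on $U_1$. If $v_1$ is not an eigenvector of $x_1$, then $x$ fixes no nonzero vector $v_1\otimes v'$. In both cases $\mathrm{fpr}(x)\le\kappa^{-ed_2\cdots d_n}$. Hence
$$\mathrm{fpr}(x)\le\rho:=q^{-e2^{t-1}}\qquad\text{and}\qquad \mathrm{fpr}(x)\le8^{1-t}.\tag{9}$$

### Step 3. The bound on $a(L)$

Suppose $e=1$ and $t=0$, so that $L_0=Z_1$. Then $k(L)\le q-1$. For $h>1$ this follows from Lemma 1(c) and $(h+1)(q_0-1)\le q-1$, where $q_0$ is the order of the largest proper subfield. So $a(L)\le(w-1)^{2/3}/w\le1/2$.

In general, $L_0/(L\cap C)$ is an extension by $D$ of a submodule of $A$ containing $[A,D]$. By Theorem B(3), its $\delta$ is at most $e^{4/3}$. Also $(L\cap C)/Z_1$ embeds as a normal subgroup of $Y$. Hence
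$$\delta(L)\le(f(q-1)e^2)^{2/3}y_t.$$
Note that $f(q-1)\le q^2/2$.

If $t=0$ and $e\ge2$, then $q\ge3$, and $q$ is odd when $e=2$. It follows that $2^{3/2}f(q-1)e^2\le q^{3e/2}$, so $\delta(L)\le w/2$.

If $t\ge1$, put $w_0=\max(q^{2e},8)$. By (8), $\delta(L)\le(w_0/2)^{2/3}y_t\le w_0^t/2\le w/2$.

### Step 4. The contribution of $F_1$

Assume $z\ge2$, and put
$$\mu=\frac1w\sum_{v\ne0}c((F_1)_v),\qquad u_0=\zeta\mu\,\delta(D)\,\sigma^{-4/3}.$$

**Claim.** *Always $u_0\le1$. Moreover $u_0\le1/2$, unless $\sigma=1$ and $h=z=2$, or $e=2$ and $\sigma=4$.*

For $v\ne0$, the group $(F_1)_v$ meets $Z$ trivially. So it maps isomorphically onto a totally isotropic subgroup of $A_1$. The preimage in $F$ of a totally isotropic subgroup of order $j$ has at most $j$ common eigenspaces over $\mathbb F_q$, each of order $w^{1/j}$. Thus a pair in $A_1$ generating such a subgroup contributes at most
$$s_j=j(w^{1/j}-1)/w$$
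to $\mu$. The identity pair contributes less than 1. For $2\le j\le e$, the number $s_j$ decreases in $j$ and in $w\ge q^e$.

If $\sigma=1$, then $u_0\le\zeta$, and the claim holds. Let $\sigma\ge2$. We use (5)–(7) throughout.

*Case $e=2$.* If $\sigma=4$, then $\mu\le4$ gives $u_0<1$. If $\sigma=2$, then $\mu\le1+3s_2$. This is at most $7/3$, and at most $1.6$ if $q\ge9$. So $u_0<0.41$.

*Case $e=3$.* Here $z\ge3$, $w\ge64$ and $\mu\le1+4(\sigma-1)\cdot9/64$. For $\sigma=3$ and $9$ this gives $u_0<0.24$ and $u_0<0.47$.

*Case $e=4$.* We have $\mu\le1+3n_1s_2+6n_2s_4$. Here $n_1$ and $n_2$ count the subgroups of $A_1$ of orders 2 and 4 that lift isomorphically to $F$. For $\sigma=2,4,8,16$, the pair $(n_1,n_2)$ is bounded by $(1,0),(3,1),(7,3),(15,15)$. If $q=3$, then $F$ is extraspecial and these subgroups are totally singular, so the last pair improves to $(9,6)$. Consequently $\mu\delta(D)\sigma^{-4/3}$ is at most $1.22$ for $q=3$, at most $0.84$ for $q=5,7$, and at most $0.43$ for $q\ge9$. So $u_0<0.49$.

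*Case $e=8$, $q=3$.* Use the same formula, with $s_2<0.0244$ and $s_4<0.0049$. A nondegenerate six-dimensional quadratic space over $\mathbb F_2$ has at most 35 singular points and 105 totally singular lines, so $\mu\le6.65$. If $\sigma\le16$, then $n_1\le15$ and $n_2\le35$, so $\mu\le3.13$. If $\sigma=2$, then $\mu\le1.08$. Thus $\mu\sigma^{-1/3}<2.1$ in all cases, and $u_0<0.45$.

*All other $e\ge5$.* Now $\mu\le1+6\sigma w^{-1/2}+3\sigma^2w^{-2/3}$. Since $2\le\sigma\le e^2$, we get $u_0\le0.53\,\zeta R(q,e)$, where
$$R(q,e)=0.794+6e^{4/3}q^{-e/2}+3e^{10/3}q^{-2e/3}.$$
This decreases in both variables for $q\ge3$, $e\ge5$. For $q\ge9$, use $R(9,5)<1.43$. For $q=3,4,5,7,8$, the least remaining values of $e$ are $16,9,8,6,7$, and $R<2.13$ for each. So $u_0<0.48$. The claim is proved.

### Step 5. The bound on $u(L)$ when $t=0$

Here $z\ge2$, since $L\neq1$. The inequality $c(L_v)\le h^2c(D)c((F_1)_v)$ gives $u(L)\le u_0$. Only the two exceptions in the claim remain.

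If $\sigma=1$ and $h=z=2$, then $|L|=4$ and $w\ge9$. Each of the two elements outside $Z_1$ fixes at most $\sqrt w$ vectors, and $|L_v|\le2$ for $v\ne0$. So $u(L)\le(1+6/\sqrt w)/4^{4/3}<1/2$.

If $e=2$ and $\sigma=4$, then $J=L_0/Z_1$ is $C_2^2$, $A_4$ or $S_4$. For $v\ne0$, the group $(L_0)_v$ embeds in $J$ as a subgroup not containing the normal four-group. Its order is therefore at most $j=2,3,6$ respectively. So $u(L)\le\zeta j^2/|J|^{4/3}\le0.63^2<1/2$.

### Step 6. The bound on $u(L)$ when $t\ge1$

Let $B\trianglelefteq Y$ be as in (3), and let $N$ be its preimage in $L\cap FC$. Every $x\in N\setminus F_1$ satisfies (9). By Lemma 1,
$$u(L)\le\zeta\,\frac{\delta(D)}{\sigma^{4/3}}\,\frac{\delta(Y/B)}{|B|^{4/3}}\,\nu,\qquad\text{where }\ \nu=\frac1w\sum_{v\ne0}c(N_v).\tag{10}$$

**Suppose $z=1$.** Then $L=Y$ and $N=B$. By (3), $u(L)\le0.005+y_t\rho'$, where $\rho'$ is the largest fixed point ratio of a nonidentity element of $B$. This is below $1/2$ if $t\ge2$, by (9). It is also below $1/2$ if $t=1$ and $\rho'\le1/3$.

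Otherwise $p=2$, and $L$ is almost simple and contains a transvection. Its socle is a component of $M$, so by homogeneity it fixes no nonzero vector. The subgroup generated by the transvections of $L$ is completely reducible and contains this socle. It is therefore faithful on every irreducible summand. Since it contains a transvection, it is irreducible.

By McLaughlin [Mc], an irreducible group over $\mathbb F_2$ generated by transvections is a special linear, symplectic, orthogonal or symmetric group on its natural module. In each of these, the transvections form one class. So at most $|L|+|L|/2$ commuting pairs of $L$ have fixed point ratio $1/2$. All other nonidentity pairs have ratio at most $1/4$. Thus
$$u(L)\le0.005+\tfrac14\,3^{1/3}+\tfrac38\,60^{-1/3}<1/2.$$

**Suppose $z\ge2$.** For $v\ne0$, the group $N_v$ embeds in $N/Z_1$. We bound the contribution to $\nu$ of each commuting pair of $N/Z_1$.

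For $x\in N$, the fixed spaces of the elements of $xZ_1$ are independent, being eigenspaces of $x$. Suppose each has order at most $\lambda w$, where $\lambda\ge w^{-1/2}$. Since $(s-1)/\log s$ is increasing, together they contain at most $2\lambda w$ nonzero vectors.

If $x\notin F_1$, we may take $\lambda=\rho$, by (8) and (9). If $x\notin C$, we may take $\lambda=w^{-1/2}$, because $x$ is then conjugate under $F$ to a nontrivial scalar multiple of itself.

The sequence $y_t\rho$ decreases in $t$, and $\zeta/q\le0.397/3$ by (7). Hence
$$2\zeta y_t\rho\le0.382\,q^{1-e}.$$
If $\sigma=1$, then $\nu\le1+2\rho\,c(B)$, and (10) gives $u(L)<0.39$.

Let $\sigma>1$, so $e\ge2$. The pairs in $F_1/Z_1$ contribute $\mu$. There are at most $c(B)$ commuting pairs in $(N\cap C)/Z_1$, and at most $\sigma^2c(B)$ in $N/Z_1$. Thus
$$\nu\le\mu+2c(B)(\rho+\sigma^2w^{-1/2}).$$
By (3), (5) and (10),
$$u(L)\le0.005\,u_0+0.054+1.06\,\zeta y_te^{10/3}w^{-1/2}.$$
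By (7) and (8), the last term is at most $0.607\,e^{10/3}4^{-e}<0.37$ if $e\ge3$. If $e=2$, then $q$ is odd, and it is at most $0.607\cdot2^{10/3}/25<0.25$. So $u(L)<1/2$. ∎

## 6. Proof of Theorem B

Induct on $|V|$. It suffices to prove parts 1 and 2 for $H\ne1$. If $V=V_1\oplus V_2$ is reducible, apply induction and (2) to $H/C_H(V_1)$ on $V_1$ and $C_H(V_1)$ on $V_2$.

So let $V$ be irreducible. Choose a decomposition $V=W_1\oplus\dots\oplus W_n$ permuted by $H$, with $n\ge1$ maximal. The group $X$ induced on a summand by its stabilizer is irreducible and primitive. Put $w=|W_i|$. Then $w\ge3$, since otherwise $V$ would be a permutation module. Hence $2^n<|V|$, and Propositions 6 and 7 apply.

Let $K$ be the kernel of the action on the summands, and let $P=H/K$. For any ordering of the summands, the nontrivial coordinate factors $L_i$ of $K$ satisfy Proposition 7. Write $a_i=a(L_i)$ and $u_i=u(L_i)$. If $L_i=1$, then $a_i=1/w$ and $u_i=1-1/w$.

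Part 2 follows from (1):
$$\delta(H)\le4^{(n-1)/3}(0.53\,w)^n\le0.53\,|V|.$$

For part 1, fix a commuting pair $(\pi,\pi')$ in $P$. We show that the commuting pairs of $H$ above it contribute at most
$$|K|^{4/3}\prod_O2^{1-|O|}\tag{11}$$
to $T(H,V)$. Then (4) and Proposition 6 finish the proof.

Let $\tilde H$ be the preimage of $\langle\pi,\pi'\rangle$. Order the summands so that its orbits $O_1,O_2,\dots$ are consecutive intervals. Put $V_\ell=\bigoplus_{i\in O_\ell}W_i$ and $N_\ell=C_K(V_1\oplus\dots\oplus V_\ell)\trianglelefteq\tilde H$.

We count triples $(x,y,v)$, where $(x,y)$ is a commuting lift of $(\pi,\pi')$ fixing $v$. At stage $\ell$ we lift the pair from $\tilde H/N_{\ell-1}$ to $\tilde H/N_\ell$ and choose the component of $v$ in $V_\ell$. Put $r=|O_\ell|$ and $J=N_{\ell-1}/N_\ell$. The group $J$ is faithful on $V_\ell$, with coordinate factors $L_i$ for $i\in O_\ell$. Write the number of choices at this stage as $\Theta w^r|J|^{4/3}$. It suffices to show that $\Theta\le2^{1-r}$, whatever the earlier choices were.

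With products taken over $i\in O_\ell$, we have three estimates.

**(i)** $\Theta\le w\prod a_i$. There are at most $c(J)\le\prod c(L_i)$ commuting lifts. Each acts transitively on the $r$ summands, so it fixes at most $w$ vectors.

**(ii)** $\Theta\le\prod a_i+\prod u_i$. The zero vector gives the first term. A nonzero fixed vector $v\in V_\ell$ has all its coordinates $v_i$ nonzero. By Lemma 1(a), applied in the stabilizer of $v$, at most $c(J_v)\le\prod c((L_i)_{v_i})$ commuting lifts fix it.

**(iii)** If $r\ge2$, then $\Theta\le(|X|^{1/3}/w)^r+\prod u_i$. A transitive abelian group is regular, so one of $\pi,\pi'$ has no fixed point on $O_\ell$. Any lift $x$ of it satisfies $|C_J(x)|\le|X|^{r/2}$. The number of commuting lifts is therefore at most $|J|\min(|J|,|X|^{r/2})\le|J|^{4/3}|X|^{r/3}$. Use this bound for the zero vector in (ii).

If $r=1$, then (ii) gives $\Theta\le1$. If $w>5$, use (i) when some $L_i$ is trivial, and (ii) otherwise.

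Finally let $w\le5$ and $r\ge2$. Then $|X|^{1/3}/w<1/2$. Suppose $j$ of the $L_i$ are trivial and $s=r-j$ are not.

- If $s\le2(j-1)$, then (i) gives $2^{r-1}\Theta\le(2/3)^{j-1}1.06^s\le1$.
- If $j=s=1$, then (ii) gives $\Theta\le0.53/3+4/15<1/2$.
- Otherwise $2^r\prod u_i\le(2/3)^s(8/5)^j\le1$, and (iii) gives $\Theta\le2^{1-r}$.

This proves (11) and Theorem B. ∎

Proposition 6 now holds unconditionally.

## 7. Proof of Theorem A

**Lemma 8.** *Let $E$ be a direct product of nonabelian simple groups and let $R\le\mathrm{Out}(E)$. Then some $\theta\in\mathrm{Irr}(E)$ satisfies*
$$c(R_\theta)\le|R|^{4/3}\theta(1)^2/|E|^{2/3}.$$

*Proof.* Applying Lemma 1(b) along the homogeneous factors of $E$, we may assume $E=S^n$. Then $R\le\mathrm{Out}(S)\wr S_n$. Let $P$ be the image of $R$ in $S_n$, and let $L_i\le\mathrm{Out}(S)$ be the coordinate factors of the kernel.

If $S$ is not any $L_2(q)$, take $\theta=\alpha\times\dots\times\alpha$, with $\alpha$ from Lemma 3(b). By (1) and (2),
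$$c(R_\theta)\le|R|^{4/3}\prod_i\bigl(2k((L_i)_\alpha)\bigr)^{2/3}\le|R|^{4/3}\bigl(\alpha(1)^2/|S|^{2/3}\bigr)^n.$$

If $S=L_2(q)$, take $\alpha,\beta$ from Lemma 5. For $A\subseteq\{1,\dots,n\}$, let $\theta_A$ have factors $\theta_i=\alpha$ for $i\in A$ and $\theta_i=\beta$ otherwise. Put $g(A)=\prod_i g_{L_i}(\theta_i)$. As $\alpha(1)\ne\beta(1)$, the stabilizer of $\theta_A$ maps into $P_A$. Hence
$$\frac{|R|^{4/3}\theta_A(1)^2}{|E|^{2/3}c(R_{\theta_A})}\ge g(A)\frac{|P|^{4/3}}{c(P_A)}.$$
The mean of $g(A)$ over all $A$ is at least 1, by Lemma 5. The mean of $c(P_A)/|P|^{4/3}$ is at most 1, by Proposition 6. So the right side is at least 1 for some $A$. ∎

*Proof of Theorem A.* Since $F(G/\Phi(G))=F(G)/\Phi(G)$, we may assume $\Phi(G)=1$. By Gaschütz's theorem, $V=F(G)$ is then abelian and completely reducible. The layer $E$ has trivial centre, so $F^*(G)=V\times E$.

As in [KY], put $C=C_G(E)$. Then $H=C/V$ is faithful and completely reducible on $V$, and $R=G/CE$ embeds in $\mathrm{Out}(E)$. The group $Q=G/VE$ is an extension of $H$ by $R$.

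By Theorem B(1), some $\lambda\in\mathrm{Irr}(V)$ has $c(H_\lambda)\le|H|^{4/3}$. (If $V=1$, then $H=1$ and this is trivial.) Choose $\theta$ by Lemma 8. Then
$$c(Q_{\lambda\times\theta})\le c(H_\lambda)c(R_\theta)\le|Q|^{4/3}\theta(1)^2/|E|^{2/3}.$$
Lemma 2 gives $b(G)^2\ge(|Q||E|)^{2/3}=|G:F(G)|^{2/3}$. ∎

## 8. Proof of Theorem C

Again we may assume $\Phi(G)=1$, and we keep the notation $V,E,C$. By Theorem B(3), $\mathrm{cp}(C)\le|C:V|^{-2/3}$. This settles the solvable case, where $C=G$. In general it remains to prove that $c(Y)\le|Y|^{1+\eta}$ for $Y=G/C$, where $E\le Y\le\mathrm{Aut}(E)$.

For almost simple $Y$, this follows from Lemma 4 if $|Y|\ge168$. The other cases are $k(A_5)=5$ and $k(S_5)=7$.

In general, let $K$ be the kernel of the action of $Y$ on the simple factors of $E$. Fix a commuting pair in $P=Y/K$ and lift it orbit by orbit, as in Section 6. The coordinate factors $L_i$ are now almost simple. By (4), Proposition 6 and $\eta>1/3$, it suffices to show that an orbit of length $r$ allows at most $2^{1-r}\prod|L_i|^{1+\eta}$ commuting lifts. For $r=1$ this follows from Lemma 1(a) and the almost simple case.

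Let $r\ge2$, and let $N=S^r$ be the product of the simple factors in the orbit. There are at most $\prod c(L_i/S)$ commuting lifts modulo $N$. We claim that each has at most $|N|k(S)$ commuting lifts through $N$.

Let $(x,y)$ be one such lift. The number of commuting pairs in $xN\times yN$ is $|N|$ times the number of $y$-invariant $N$-classes in $xN$. Write $N=\prod N_j$ according to the cycles of $x$. An $N$-class in $xN$ corresponds to a tuple of $N_j$-classes in the cosets $xN_j$. By the identity in Lemma 1(a), each entry has $k_x(N_j)\le k(S)$ possible values. Since $y$ permutes the $N_j$ transitively, one entry determines an invariant tuple. This proves the claim.

Put $m=m(S)$. Since $k(U)/|U|^\eta\le m^{1-\eta}$ for $U\le\mathrm{Out}(S)$, it remains to check that
$$2^{r-1}k(S)\le\bigl(|S|^\eta/m^{1-\eta}\bigr)^r.$$
The case $r=2$ implies the others. As $\eta>0.4$, it is enough that $2k(S)m^{1.2}\le|S|^{0.8}$.

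For $S=L_2(q)$, regard $A_5$ as $L_2(4)$. The inequality then follows from $k(S)\le q+1$ and $m\le(2,q-1)f$. For all other $S$, Lemma 3(a) and $|S|\ge2520$ give
$$2k(S)m^{1.2}\le2(3|S|)^{0.6}\le|S|^{0.8}.\qquad∎$$

**Corollary.** *Every finite group $G$ has an abelian subnormal subgroup of index at most $b(G)^7$. If $x\in G$ is an involution, then $|G:F(G)|\le|C_G(x)|^{3.37}$.*

The previous exponents were 8 [CHMN] and 4 [GR2].

*Proof.* By the Isaacs–Passman theorem [Is, Theorem 12.26], $F(G)$ has an abelian subgroup of index at most $b(F(G))^4\le b(G)^4$. Now apply Theorem A.

The Frobenius–Schur count of involutions gives $|G:C_G(x)|\le\sum_\chi\chi(1)\le c(G)^{1/2}$. Hence $\mathrm{cp}(G)\ge|C_G(x)|^{-2}$. Apply Theorem C, noting that $2/(1-\eta)<3.37$. ∎
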